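\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\rk}{\operatorname{rk}}

\title[Fano $4$-folds with $b_2>12$: a short proof]{A short proof that Fano $4$-folds with $b_2>12$ are products of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casagrande proved that a smooth complex Fano $4$-fold with Picard number at least $13$ is a product of del Pezzo surfaces. Two earlier theorems of hers reduce this to the case where every elementary contraction maps a divisor onto a surface. We settle that case by a short computation with intersection numbers, which requires no description of the two-dimensional fibers of the contractions or of the singularities of their images.
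\end{abstract}

\maketitle

\section{Introduction}

\noindent The second Betti number of a smooth complex Fano variety $X$ equals its Picard number $\rho_X$. In dimension $4$, products of del Pezzo surfaces realize every value of $\rho_X$ from $2$ to $18$, and by a theorem of Casagrande they are the only examples once $\rho_X$ is large. The purpose of this note is to give a simpler proof of that theorem.

\begin{thm}[\cite{Cas24}, Theorem 1.1]\label{main}
Every smooth Fano $4$-fold $X$ with $\rho_X>12$ is isomorphic to a product of two del Pezzo surfaces.
\end{thm}

The hypothesis has since been weakened to $\rho_X\geq 12$ by Casagrande and Secci \cite{CS}, and to the optimal $\rho_X>9$ by Casagrande \cite{Cas25}. These longer works build on \cite{Cas24}, whose proof of Theorem \ref{main} is the simplest earlier one that we know.

For a closed subset $Z\subset X$, let $\N(Z,X)$ be the span of the classes of curves of $Z$ in the space $\N(X)$ of real one-cycles modulo numerical equivalence. For a prime divisor $D\subset X$ we put
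$$d(D):=\dim\N(D,X).$$
Like \cite{Cas24}, we start from two older results, on the Lefschetz defect $\max_D(\rho_X-d(D))$ and on small contractions. Both are substantial, and we do not reprove them.

\begin{thm}[\cite{Cas12}, Corollary 1.3]\label{defect}
If a smooth Fano $4$-fold $X$ contains a prime divisor $D$ with $\rho_X-d(D)\geq 3$, then $\rho_X\leq 6$ or $X$ is a product of del Pezzo surfaces.
\end{thm}

\begin{thm}[\cite{Cas22}, Theorem 1.1]\label{small}
A smooth Fano $4$-fold with $\rho_X>12$ has no small elementary contraction.
\end{thm}

These results give no bound on $\rho_X$ when there is no small elementary contraction and the Lefschetz defect is at most $2$. That is the problem solved in \cite{Cas24}. Here it is solved by the following statement, which we prove using only general Mori theory.

\begin{thm}\label{ten}
A smooth Fano $4$-fold without small elementary contractions contains a prime divisor $D$ with $d(D)\leq 10$.
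\end{thm}

Here is the idea. We may assume that $d(D)\geq 5$ for all $D$. Then any elementary contraction $f\colon X\to Y$ maps a divisor $E$ onto a surface $S$. Let $\mu\colon S'\to S$ be the minimal resolution and $L:=\mu^*(-K_Y)$. As in \cite{Cas24}, the goal is to show that the nef divisor $K_{S'}+L$ is numerically trivial, since this gives $\rho_{S'}\leq 9$ and $d(E)\leq 10$. For an ample divisor $A$ on $Y$ we have
$$(K_{S'}+L)\cdot\mu^*A=-E^3\cdot f^*A,$$
so it suffices to make one intersection number on $X$ vanish. Let $E_j$ be the exceptional divisor of an extremal ray adjacent to that of $f$. It turns out that $E_{|E_j}$ is pulled back from a surface, whence $E^3\cdot E_j=0$. To conclude, we exhibit a sum of the $E_j$, with coefficients $2$ and $3$, which equals $f^*A$ with $A$ ample.

In \cite{Cas24} the triviality of $K_{S'}+L$ is reached by a longer road. One constructs $(-1)$-curves on $S$ from the Andreatta--Wi\'sniewski classification of two-dimensional fibers, shows that $K_{S'}+L$ is semiample, and rules out that it defines a birational map or a fibration over a curve. This requires a special configuration of four extremal rays, found by a study of the facets of $\NE(Y)$. None of these steps is needed here. Nor do we need the results on dualizing sheaves, or the lemmas on Fano $4$-folds that \cite{Cas24} imports from earlier papers.

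We do keep from \cite{Cas24} the divisor $K_{S'}+L$ and the proof that it is nef. Lemmas \ref{faces} and \ref{pairs} are variants of results in \cite[\S 2]{Cas24}: the proof of Lemma \ref{faces} shortens the one given there, the proof of Lemma \ref{pairs}$(c)$ is Casagrande's, and Lemma \ref{pairs}$(a)$, $(b)$ are proved differently. The use of the graph of intersections between divisorial extremal rays to bound Picard numbers goes back to Nikulin \cite{Nik93}. On surfaces, he also formed ample combinations of exceptional curves, by means of the Perron--Frobenius theorem \cite{Nik98}.

\medskip

Section \ref{prel} describes the extremal rays and their mutual intersections, Section \ref{dp} treats the surface $S'$, and Section \ref{final} deduces Theorems \ref{ten} and \ref{main}.

\subsection{Notation}
All varieties are complex, and $X$ is always a smooth Fano $4$-fold. We write $\Nu(X)$ for the space of real divisor classes, dual to $\N(X)$, and $C^{\perp}\subset\Nu(X)$ for the hyperplane orthogonal to a curve $C$.

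We use the following consequences of the Cone and Contraction Theorems, see \cite{KM}. The cone of curves $\NE(X)$ is polyhedral. Each face $\sigma$ has a contraction $g\colon X\to Z$, a morphism with connected fibers onto a normal projective variety, which contracts exactly the curves with class in $\sigma$. The kernel of $g_*\colon\N(X)\to\N(Z)$ is the span of $\sigma$, and a divisor of degree zero on $\sigma$ is linearly equivalent to the pullback of a Cartier divisor on $Z$. In particular, every prime divisor $D\subset X$ satisfies
\begin{equation}\label{push}
d(D)\leq\dim\sigma+\dim\N(g(D),Z).
\end{equation}

The contraction of an extremal ray $R$ is called \emph{elementary}. The union of the curves with class in $R$ is the \emph{locus} of $R$. It is either $X$, or a prime divisor, or of codimension at least $2$, and in the last case the contraction is \emph{small}. The ray is \emph{of type $(3,2)$} if its locus is a divisor which is contracted onto a surface.

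\section{Preliminaries}\label{prel}

\noindent The only structure theorem for contractions of $4$-folds that we need is the classical one for one-dimensional fibers, which goes back to Ando \cite{Ando}.

\begin{thm}[\cite{Wis}, Theorem 1.2; \cite{AW}, (4.1)]\label{ando}
Let $f\colon U\to V$ be a projective birational morphism, not an isomorphism, from a smooth variety onto a normal one. Suppose that $-K_U$ is $f$-ample and that all fibers have dimension at most $1$. Then $V$ is smooth, and $f$ is the blow-up of a smooth center of codimension $2$.
\end{thm}

Throughout Sections \ref{prel} and \ref{dp} we assume:
\begin{equation}\tag{H}\label{H}
\begin{gathered}
X\text{ has no small elementary contraction, and}\\
d(D)\geq 5\text{ for every prime divisor }D\subset X.
\end{gathered}
\end{equation}
In particular $\rho_X\geq 5$.

\begin{lemma}\label{faces}
The contraction of every $2$-dimensional face of $\NE(X)$ is birational, and every extremal ray is of type $(3,2)$.
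\end{lemma}

\begin{proof}
By \eqref{push} and \eqref{H}, the contraction of a face of dimension $\leq 3$ never maps a prime divisor to a point or a curve. Its target therefore has dimension $\geq 3$, as one sees by pulling back a hyperplane section.

Suppose that the contraction $g\colon X\to Z$ of a $2$-dimensional face $\tau$ is not birational. Choose a $3$-dimensional face $\sigma\supset\tau$ and an extremal ray $R\subset\sigma$ not in $\tau$, and let $D$ be the locus of $R$. The contraction of $\sigma$ factors as $h\circ g$ with $h\colon Z\to W$. We have $\dim Z=\dim W=3$ and $h$ has connected fibers, so $h$ is birational. Since $g(D)$ is covered by curves contracted by $h$, we get
$$\dim h(g(D))<\dim g(D)\leq 2.$$
Thus $D\neq X$. By \eqref{H}, $D$ is then a prime divisor, and $h\circ g$ maps it to a point or a curve, a contradiction.

Every extremal ray lies in a $2$-dimensional face, so its contraction is birational. Its locus is a divisor by \eqref{H}, and the image is a surface by the first paragraph.
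\end{proof}

Let $R_i$ be the extremal rays of $\NE(X)$. Write $f_i\colon X\to Y_i$ for the contraction of $R_i$, $E_i$ for its locus, and $S_i:=f_i(E_i)$. Since $E_i$ is an irreducible $3$-fold, only finitely many fibers of $f_i$ have dimension $2$. By Theorem \ref{ando}, outside a finite subset of $Y_i$ both $Y_i$ and $S_i$ are smooth and $f_i$ is the blow-up of $S_i$. A general fiber $C_i$ of $E_i\to S_i$ therefore satisfies
$$E_i\cdot C_i=K_X\cdot C_i=-1.$$

Let $S_i'$ be the minimal resolution of the normalization of $S_i$, and $\mu_i\colon S_i'\to Y_i$ the induced map. The transpose of $\mu_i^*\colon\Nu(Y_i)\to\Nu(S_i')$ has image $\N(S_i,Y_i)$, so \eqref{push} gives
\begin{equation}\label{rank}
\rho_{S_i'}\geq\rk\mu_i^*\geq d(E_i)-1\geq 4.
\end{equation}
We define a quadratic form $q_i$ on $C_i^{\perp}=f_i^*\Nu(Y_i)$ by
$$q_i(f_i^*A):=A^2\cdot S_i=(\mu_i^*A)^2.$$

\begin{lemma}\label{form}
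For $G\in\Nu(X)$ and $B\in C_i^{\perp}$ we have
\begin{equation}\label{proj}
E_i\cdot G\cdot B^2=(G\cdot C_i)\,q_i(B),
\end{equation}
and in particular $E_i\cdot B^3=0$. Moreover, $q_i$ does not vanish identically on any hyperplane of $C_i^{\perp}$.
\end{lemma}

\begin{proof}
If $G$ is a divisor, the $2$-cycle $G\cdot E_i$ on $E_i$ pushes forward to $(G\cdot C_i)S_i$, so \eqref{proj} is the projection formula. By \eqref{rank}, a hyperplane of $\Nu(Y_i)$ maps onto a subspace of $\Nu(S_i')$ of dimension $\geq 3$. By the Hodge index theorem, a totally isotropic subspace of $\Nu(S_i')$ has dimension $\leq 1$.
\end{proof}

\begin{lemma}\label{pairs}
Let $R_i\neq R_j$ be extremal rays. Then:
\begin{enumerate}[$(a)$]
\item $E_i\cdot C_j\geq 0$;
\item $E_i\cdot C_j=0$ if and only if $E_j\cdot C_i=0$;
\item if $R_i+R_j$ is a face of $\NE(X)$, then $E_i\cdot C_j=E_j\cdot C_i=0$.
\end{enumerate}
\end{lemma}

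\begin{proof}
By Lemma \ref{form} there is $B\in C_i^{\perp}\cap C_j^{\perp}$ with $q_i(B)\neq 0$. Take $G\in C_j^{\perp}\smallsetminus C_i^{\perp}$. By \eqref{proj} we have $E_i\cdot G\cdot B^2\neq 0$ and $E_j\cdot G\cdot B^2=0$, so $E_i\neq E_j$. Hence the general fiber $C_j$ is not contained in $E_i$, which proves $(a)$.

Applying \eqref{proj} to each of the two rays, we find
$$(E_j\cdot C_i)\,q_i(B)=E_i\cdot E_j\cdot B^2=(E_i\cdot C_j)\,q_j(B).$$
Thus $E_i\cdot C_j=0$ implies $E_j\cdot C_i=0$, and $(b)$ follows by symmetry.

If $(c)$ fails, then $E_i\cdot C_j\geq 1$ and $E_j\cdot C_i\geq 1$ by $(a)$ and $(b)$. The cycle $\gamma:=C_i+C_j$ then has non-negative intersection with $E_i$ and $E_j$. The same holds for every other prime divisor, since it contains neither a general $C_i$ nor a general $C_j$. A big divisor is $\mathbb{Q}$-linearly equivalent to the sum of an ample and an effective $\mathbb{Q}$-divisor, so it is positive on $\gamma$. But the contraction of $R_i+R_j$ is birational by Lemma \ref{faces}, so the pullback of an ample divisor from its target is big and has degree zero on $\gamma$, a contradiction.
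\end{proof}

\section{Showing that $-K_{S'}$ is nef and big}\label{dp}

\noindent We continue to assume \eqref{H}. Fix an extremal ray $R_0$, and write $f,Y,E,S,S',\mu$ for $f_0,Y_0,E_0,S_0,S_0',\mu_0$. Let $J$ be the set of indices $j\neq 0$ such that $R_0+R_j$ is a face of $\NE(X)$. By Lemma \ref{pairs}$(c)$,
\begin{equation}\label{orth}
E\cdot C_j=E_j\cdot C_0=0\quad\text{for all }j\in J.
\end{equation}

The cone $\NE(Y)=f_*\NE(X)$ is polyhedral, and the preimage in $\NE(X)$ of any of its extremal rays is a $2$-dimensional face containing $R_0$. Hence $\NE(Y)$ is generated by the non-zero classes $f_*C_j$, $j\in J$. By Kleiman's criterion, a Cartier divisor $A$ on $Y$ is ample if $f^*A\cdot C_j>0$ for all $j\in J$.

\begin{proposition}\label{ample}
There is an ample Cartier divisor $A$ on $Y$ such that $E^3\cdot f^*A=0$.
\end{proposition}

\begin{proof}
By \eqref{orth}, every divisor $N=\sum_{j\in J}a_jE_j$ with $a_j\in\mathbb{Z}$ is linearly equivalent to the pullback of a Cartier divisor on $Y$. If $N$ is effective and non-zero, then $-N$ is not nef, and therefore
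\begin{equation}\label{positive}
N\cdot C_l>0\quad\text{for some }l\in J.
\end{equation}

Call two distinct indices $j,k\in J$ \emph{neighbors} if $E_j\cdot C_k>0$. By Lemma \ref{pairs} this relation is symmetric, and $E_j\cdot C_k=0$ for distinct indices that are not neighbors. For $k\in J$ put
$$w_k:=\sum_{j\in J\smallsetminus\{k\}}E_j\cdot C_k.$$
By \eqref{positive} for $N=E_k$, every $k$ has a neighbor, so $w_k\geq 1$.

Call $k$ a \emph{leaf} if $w_k=1$. A leaf $k$ has a unique neighbor $j$, and $E_j\cdot C_k=1$. This $j$ is not a leaf: otherwise $E_j+E_k$ would have degree zero on $C_l$ for every $l\in J$, contrary to \eqref{positive}.

Now take $a_j:=2$ if $j$ is a leaf, and $a_j:=3$ otherwise. For $k\in J$ we obtain
$$N\cdot C_k=-2+3=1\ \text{ if $k$ is a leaf,}\qquad N\cdot C_k\geq -3+2w_k\geq 1\ \text{ otherwise.}$$
Thus $N\sim f^*A$ with $A$ ample. Finally, for each $j\in J$ we have $E\in C_j^{\perp}$ by \eqref{orth}, so $E_j\cdot E^3=0$ by Lemma \ref{form}. Summing over $j$ gives $E^3\cdot N=0$.
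\end{proof}

\begin{proposition}\label{weak}
The divisor $-K_{S'}$ is nef and big, and $\rho_{S'}\leq 9$.
\end{proposition}

\begin{proof}
The divisor $-K_X+E$ has degree $0$ on $C_0$, and degree $1$ on $C_j$ for $j\in J$ by \eqref{orth}. It is therefore the pullback of an ample Cartier divisor on $Y$, and pushing forward shows that this divisor is $-K_Y$. Hence $L:=\mu^*(-K_Y)$ is nef and big, and $L\cdot\ell\geq 1$ for every irreducible curve $\ell\subset S'$ not contracted by $\mu$. We will prove that $K_{S'}+L\equiv 0$.

First we check that $K_{S'}+L$ is nef, following \cite[Proposition 3.1]{Cas24}. Since $L$ is nef, by the Cone Theorem it is enough to consider the $K_{S'}$-negative extremal rays. As $\rho_{S'}\geq 3$ by \eqref{rank}, such a ray is spanned by a $(-1)$-curve $\ell$. By minimality of the resolution $\mu$ does not contract $\ell$, so $(K_{S'}+L)\cdot\ell\geq -1+1=0$.

Next, take $A$ as in Proposition \ref{ample}, and replace it by a general member of $|mA|$ with $m\gg 0$. Then $A$ avoids the finitely many points over which $f$ has a $2$-dimensional fiber. By Bertini's theorem, $A$ is a smooth $3$-fold meeting $S$ transversally along a smooth curve $\Gamma$, and $S'\to S$ is an isomorphism near $\Gamma$. The divisor $f^*A$ is the blow-up of $A$ along $\Gamma$, and $E$ restricts to its exceptional divisor, whose cube is $-\deg N_{\Gamma/A}$. Near $\Gamma$ we have $\det N_{S/Y}\cong\ol_S(K_S-K_{Y|S})$, and $N_{\Gamma/A}\cong(N_{S/Y})_{|\Gamma}$. Therefore
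$$(K_{S'}+L)\cdot\mu^*A=\deg N_{\Gamma/A}=-E^3\cdot f^*A=0.$$

Since $(\mu^*A)^2>0$ and $(K_{S'}+L)^2\geq 0$, the Hodge index theorem gives $K_{S'}+L\equiv 0$. So $-K_{S'}$ is nef and big. By Kawamata--Viehweg vanishing $h^1(\ol_{S'})=h^2(\ol_{S'})=0$, and Noether's formula yields $\rho_{S'}=10-K_{S'}^2\leq 9$.
\end{proof}

\begin{remark}
Under its hypotheses, \cite[Theorem 4.1]{Cas24} shows in addition that $S$ itself is a smooth del Pezzo surface. Theorem \ref{main} does not require this refinement, and we do not reprove it.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{final}

\noindent We now drop the standing assumption \eqref{H}.

\begin{proof}[Proof of Theorem \ref{ten}]
If some prime divisor has $d(D)\leq 4$, we are done. Otherwise \eqref{H} holds. With the notation of Section \ref{dp}, inequality \eqref{rank} and Proposition \ref{weak} give $d(E)\leq\rho_{S'}+1\leq 10$.
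\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\rho_X\geq 13$. By Theorem \ref{small}, $X$ has no small elementary contraction, so Theorem \ref{ten} provides a prime divisor $D$ with $d(D)\leq 10$. Then $\rho_X-d(D)\geq 3$ and $\rho_X>6$, so $X$ is a product of del Pezzo surfaces by Theorem \ref{defect}.
\end{proof}

\end{document}
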